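\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bee}{\mathbf{e}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\begin{frontmatter}
\title{Recovering the entire IR tail of gravitational waves from domain walls\\ in the smallest possible box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice simulations give the gravitational wave spectrum of a domain wall network only at the momenta of a periodic box, and few of these lie below the maximum. Dankovsky and Gorbunov remove the parasitic wiggles from these modes by extending the run and averaging each mode over time. We show that one snapshot, taken at the conformal time $\tau_f$ when production ends, gives an unbiased estimate of the oscillation-averaged spectrum of the \emph{infinite} Universe at \emph{every} momentum, including those between the lattice modes and below the lowest one. The estimator is explicit and involves no fit. It applies to any isotropic source, however nonlinear, that evolves causally from initial data of finite correlation range. If $R\simeq2\tau_f$ is the causal range of correlations, a cubic box of side $L\geq\sqrt{3/2}\,R$ is enough. This constant is sharp: in any smaller cube there are two causal sources with identical two-point functions and different true spectra. The ordinary lattice modes, however long they are averaged, are guaranteed to be unbiased only for $L\geq2R$, which takes a volume $4.35$ times larger. All results are analytic.
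\end{abstract}
\end{frontmatter}

{\bf 1.} Gravitational waves (GWs) emitted in the early Universe keep a record of the process that made them, see Ref.\,\cite{Caprini} for a review. A network of domain walls (DWs) is one candidate source of the signal reported by pulsar timing arrays\,\cite{NANOGrav,EPTA}. The reported energy spectrum grows with frequency, so the prediction to be tested is the infrared (IR) side of the maximum. At the radiation stage, causality fixes the law $k^3$ in the far IR\,\cite{Cai}. Its coefficient, and the way it joins the maximum, must come from lattice simulations\,\cite{Hiramatsu,Revisiting,Cyr,Notari,Barbini}.

The simulations meet three difficulties in this range. First, the IR modes oscillate slowly, and the instantaneous spectrum has wiggles. Second, there are few such modes. If production ends at conformal time $\tau_f$, the maximum is near $2\pi/\tau_f$, while a box of comoving side $L$, typically a few $\tau_f$, has no nonzero momenta below $2\pi/L$. Third, the source is nonlinear, so periodic boundary conditions can bias even the modes that fit in the box.

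Dankovsky and Gorbunov\,\cite{DG} treat the first difficulty. They continue the run after production ends, from $\tau=20$ to $75$ for biased walls and from $60$ to $300$ for melting walls. They then average each mode between its last two peaks and fit a power law. Ref.\,\cite{DGRV} applies such averaging on larger lattices, and combines two box sizes to gain IR modes. In the literature on preheating the time average is taken analytically, by matching to free waves\,\cite{Dufaux,Price}, and we use that idea below.

Time averaging leaves the other two difficulties untouched. A customary precaution is $L\geq2\tau_f$, see e.g.\,\cite{Price}. The closest earlier work known to us is that of Pen, Seljak and Turok\,\cite{PST}. They used the vanishing of defect correlators outside the light cone to determine their values at $k=0$, and noted that this use of causality requires $L>4\tau_f$.

In this paper we remove all three difficulties and find how large the box must be for this to be possible. For the causal isotropic sources defined in part 3, with correlation range $2\tau_f$, we prove the following.
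\begin{enumerate}
\item[(A)] If $L\geq\sqrt6\,\tau_f\approx2.45\,\tau_f$, the estimator \eqref{estimator}, computed from the fields at $\tau_f$, gives the infinite-volume spectrum without bias at all momenta.
\item[(B)] If $L<\sqrt6\,\tau_f$, the two-point functions in the box, even at all pairs of times, do not determine that spectrum.
\item[(C)] The ordinary lattice modes, after perfect time averaging, are unbiased for all such sources if and only if $L\geq4\tau_f$.
\end{enumerate}
We also give the corresponding criterion for rectangular boxes, bound the statistical error, and show that our weights have the least norm among all unbiased ones.

\medskip
{\bf 2.} We take the metric $ds^2=a^2(\tau)[d\tau^2-(\delta_{ij}+h_{ij})dx^idx^j]$ with a prescribed scale factor. The DWs are formed by a scalar field obeying
\begin{equation}
\label{scalar}
\phi''+2\frac{a'}{a}\phi'-\Delta\phi+a^2\,\frac{\partial U(\phi,\tau)}{\partial\phi}=0\,,
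\end{equation}
where the potential $U$ may describe rigid, biased or melting walls. Following Ref.\,\cite{GarciaBellido}, we postpone the transverse traceless (TT) projection and evolve a symmetric traceless field $u_{ij}$,
\begin{equation}
\label{wave}
u_{ij}''-\Delta u_{ij}-\frac{a''}{a}\,u_{ij}
=16\pi G\,a\left(T_{ij}-\tfrac13\delta_{ij}T_{ll}\right),\qquad u(\tau_i)=u'(\tau_i)=0\,.
\end{equation}
For the scalar field one may put $T_{ij}=\partial_i\phi\,\partial_j\phi$ here. The TT part of $u_{ij}$ is $ah_{ij}$. Equation \eqref{wave} is local in space, whereas the TT projection is not.

We regard symmetric traceless tensors as vectors with five components and norm $|X|^2=X_{ij}X_{ij}$. For a unit vector $\bee$, let $\Lambda_s(\bee)$ be the orthogonal projector on helicities $\pm s$ about $\bee$. With $X_{ee}=e_iX_{ij}e_j$,
\begin{equation}
\label{projectors}
|\Lambda_0X|^2=\tfrac32X_{ee}^2\,,\qquad
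|\Lambda_1X|^2=2|X\bee|^2-2X_{ee}^2\,,\qquad
|\Lambda_2X|^2=|X|^2-2|X\bee|^2+\tfrac12X_{ee}^2\,.
\end{equation}
The ranks are $\nu_0=1$ and $\nu_1=\nu_2=2$, and $\Lambda_2(\hat\bk)$ is the TT projector. For a homogeneous isotropic tensor field $X$ in infinite space we define the $5\times5$ correlator and the TT spectrum,
\begin{equation}
\label{spectrum}
W(\br)=\la X(\bx+\br)\,X(\bx)^{T}\ra\,,\qquad
P_X(k)=\int d^3\br\;\e^{-i\bk\br}\,\tr\big[\Lambda_2(\hat\bk)W(\br)\big]\,.
\end{equation}
Angular brackets denote the ensemble average. The usual instantaneous spectrum follows from $\rho_{GW}=\la h_{ij}'h_{ij}'\ra/(32\pi Ga^2)$. It equals $k^3P_y/(64\pi^3Ga^4)$, where $y=u'-(a'/a)u$.

As in Ref.\,\cite{DG}, we neglect the source after $\tau_f$. At the radiation stage the modes then obey $u''+k^2u=0$, so
\begin{equation}
\label{invariant}
E(k)=P_{u'}(k)+k^2P_u(k)
\end{equation}
is constant. Using $\partial_\tau^2P_u=2P_{u'}-2k^2P_u$ and $a'/a=1/\tau$, one finds
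\[
P_y=P_{u'}-\partial_\tau\frac{P_u}{\tau}
=\frac E2+\partial_\tau\left(\frac14\,\partial_\tau P_u-\frac{P_u}{\tau}\right).
\]
Since $P_u$ is periodic in time, the average of the last term over a period vanishes as $k\tau\to\infty$. The observable spectrum is therefore
\begin{equation}
\label{true}
\frac{d\rho_{GW}}{d\log k}=\frac{k^3E(k)}{128\pi^3Ga^4}\,,
\end{equation}
and $E$ can be evaluated at $\tau_f$. This is the matching of Ref.\,\cite{Dufaux}, see its eqs.\,(15) and (25).

Other expansion histories are treated in the same way, cf.\,\cite{Price}. Let $v_1,v_2$ solve $v''+(k^2-a''/a)v=0$ and turn into $\cos k\tau$ and $\sin k\tau$ at late times. The Wronskians $X_j=v_ju'-v_j'u$ are conserved for free modes of momentum $k$. Hence \eqref{true} holds with $E=P_{X_1}+P_{X_2}$, again evaluated at $\tau_f$.

In every case the task is to find the infinite-volume function $P_X(k)$, where $X$ is a linear combination of $u(\bx,\tau_f)$ and $u'(\bx,\tau_f)$ with numerical coefficients.

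\medskip
{\bf 3.} We now determine what a periodic box knows about infinite space. By a \emph{seed} we mean random data that are independent in disjoint regions, with a distribution invariant under translations and rotations. We allow Gaussian white noises and Poisson points carrying random marks. A field $X$ of finite variance is \emph{causal with range $R$} if $X(\bx)$ is a fixed function of the seed in the open ball of radius $R/2$ about $\bx$, covariant under translations and rotations. This function may be arbitrarily nonlinear.

For DWs we take the initial data
\begin{equation}
\label{initial}
\phi(\tau_i)=\bar\phi+g_1*\xi_1\,,\qquad \phi'(\tau_i)=g_2*\xi_2\,.
\end{equation}
Here $\bar\phi$ is constant, $\xi_{1,2}$ are white noises, the star denotes convolution, and $g_{1,2}$ are smooth radial kernels vanishing beyond radius $\ell/2$. These are Gaussian fluctuations with spectra $|\tilde g_{1,2}(k)|^2$. The kernels replace the sharp momentum cutoff of Ref.\,\cite{DG}, which creates correlations of infinite range. The IR modes can still be suppressed, as recommended in Ref.\,\cite{Illusive}, by choosing kernels with zero integral.

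Signals in eqs.\,\eqref{scalar} and \eqref{wave} do not leave the light cone. So $u(\tau_f)$ and $u'(\tau_f)$, whose variances we assume finite, are causal with range
\begin{equation}
\label{range}
R=2(\tau_f-\tau_i)+\ell\,,
\end{equation}
and so are their linear combinations. The same holds for any \emph{causal source}, by which we mean a stress that at each time $\tau$ has range at most $2(\tau-\tau_i)+\ell$. If the initial correlations extend over the horizon diameter, $\ell=2\tau_i$, then $R=2\tau_f$. Box sizes quoted in terms of $\tau_f$ refer to this case.

Isotropy gives $\la X\ra=0$ for a traceless tensor. At separations $r\geq R$ the two values of $X$ depend on disjoint balls, so
\begin{equation}
\label{support}
W(\br)=0\quad\text{for}\quad r\geq R\,.
\end{equation}

Consider a periodic box with sides $L_1,L_2,L_3\geq R$ and volume $V$. The seed is drawn in one cell and repeated, and $X$ is the same function of this periodic seed. Each run gives
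\begin{equation}
\label{measured}
\widehat W(\br)=\frac1V\int_{\rm box}d^3\bx\;X(\bx+\br)X(\bx)^T
=\frac1V\sum_{\bq}\e^{i\bq\br}\,\widehat S(\bq)\,,\qquad
\widehat S(\bq)=\frac{\tilde X(\bq)\tilde X(\bq)^\dagger}{V}\,,
\end{equation}
where $\tilde X(\bq)=\int_{\rm box}d^3\bx\,\e^{-i\bq\bx}X(\bx)$ and the sum includes $\bq=0$. We write $W_L=\la\widehat W\ra$, and denote the periodic images of $\br$ by
\[
\br_\bn=\br+(n_1L_1,n_2L_2,n_3L_3)\,,\qquad \bn\in\mathbb Z^3 .
\]

In general $W_L(\br)$ is not the sum of images $\sum_\bn W(\br_\bn)$. Already for the stress of a Gaussian field, Wick's theorem gives a product of two image sums, with cross terms absent in infinite space. Such terms depend on the dynamics. We avoid them by using only the \emph{clean} separations,
\begin{equation}
\label{clean}
\C=\{\br:\ |\br|<R,\ \ |\br_\bn|\geq R\ \text{ for all }\bn\neq0\}\,.
\end{equation}
For these the box has no effect at all:
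\begin{equation}
\label{equal}
W_L(\br)=W(\br)\quad\text{for}\quad \br\in\C\,.
\end{equation}

To prove this, take the union of the two open balls of radius $R/2$ about $\bx$ and $\bx+\br$. Neither ball meets its own images, because $L_i\geq R$. Neither meets a shifted image of the other, because $\br$ is clean. If we cut the union along the cell faces and shift the pieces into one cell, they therefore do not overlap. So the periodic seed on the union has the same distribution as the seed of infinite space. The pair $X(\bx),X(\bx+\br)$ depends on nothing else, and \eqref{equal} follows.

The set $\C$ is easy to describe. For $\br=r\bee$ with $0<r<R$,
\[
|\br_\bn|^2-r^2=\sum_i\big(n_i^2L_i^2+2n_iL_i\,re_i\big)\,.
\]
The six nearest images require $L_i^2-2L_ir|e_i|\geq R^2-r^2$. These conditions also suffice, since each term with $n_i\neq0$ is at least $|n_i|(L_i^2-2L_ir|e_i|)$. Thus
\begin{equation}
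\label{caps}
r\bee\in\C\quad\Longleftrightarrow\quad
|e_i|\leq c_i(r)\equiv\frac{L_i^2-R^2+r^2}{2L_i\,r}\,,\qquad i=1,2,3\,.
\end{equation}
In particular, $\C$ lies inside the cell centered at the origin. A unit vector obeying \eqref{caps} exists exactly when $\sum_ic_i^2\geq1$, as one sees by taking $e_i\propto c_i$. So every sphere of radius below $R$ has a clean direction if and only if
\begin{equation}
\label{criterion}
c_1^2(r)+c_2^2(r)+c_3^2(r)\geq1\quad\text{for all}\quad 0<r<R\,.
\end{equation}

In a cube all $c_i$ equal one function $c(r)$, and \eqref{criterion} reads $c\geq1/\sqrt3$. For $L\geq\sqrt2R$, the function $c$ decreases on $(0,R)$ to $L/2R\geq1/\sqrt2$, so the condition holds. For $R\leq L<\sqrt2R$, its infimum is $\sqrt{1-R^2/L^2}$, at $r^2=L^2-R^2$. For a cube, \eqref{criterion} is therefore equivalent to
\begin{equation}
\label{cube}
L\geq\sqrt{3/2}\;R\,.
\end{equation}
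The last directions to stay clean are the body diagonals, which pass the nearest images at distance $\sqrt{2/3}\,L$. The box $R\times R\times2R$ also obeys \eqref{criterion}, since there $c_3\geq1$.

\medskip
{\bf 4.} Isotropy lets us replace each sphere by its clean part. We first average \eqref{spectrum} over the direction of $\bk$, which does not change it. With \eqref{support} this gives
\begin{equation}
\label{kernel}
P_X(k)=\int_{r<R}d^3\br\;\tr\big[K(k,\br)W(\br)\big]\,,\qquad
K(k,\br)=\int\frac{d^2\hat\bk}{4\pi}\,\e^{-i\bk\br}\Lambda_2(\hat\bk)\,.
\end{equation}
The matrix $K$ is real. It commutes with rotations about $\bee=\br/r$ and with reflections in planes containing $\bee$. Hence
\[
K=\sum_{s=0}^2\kappa_s(kr)\,\Lambda_s(\bee)\,,\qquad
\kappa_s(x)=\frac12\int_{-1}^1d\mu\;p_s(\mu)\cos x\mu\,,
\]
where $\mu=\bee\hat\bk$ and $p_s=\tr[\Lambda_s(\bee)\Lambda_2(\hat\bk)]/\nu_s$. We find $p_0$ and $p_1$ by applying the last formula of \eqref{projectors}, with axis $\hat\bk$, to the unit tensors $\sqrt{3/2}\,(e_ie_j-\delta_{ij}/3)$ and $(e_it_j+t_ie_j)/\sqrt2$, where $\mathbf t\perp\bee$. Then $p_2$ follows from $p_0+2p_1+2p_2=2$:
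\[
p_0=\tfrac34(1-\mu^2)^2\,,\qquad p_1=\tfrac12(1-\mu^4)\,,\qquad p_2=\tfrac18(1+6\mu^2+\mu^4)\,.
\]
The identity $\frac12\int_{-1}^1(1-\mu^2)^n\cos x\mu\;d\mu=2^nn!\,j_n(x)/x^n$ for spherical Bessel functions now yields
\begin{equation}
\label{kappas}
\kappa_0=\frac{6j_2}{x^2}\,,\qquad
\kappa_1=\frac{2j_1}{x}-\frac{4j_2}{x^2}\,,\qquad
\kappa_2=j_0-\frac{2j_1}{x}+\frac{j_2}{x^2}\,.
\end{equation}
Kernels of this kind are familiar from analytic work on bubble collisions\,\cite{Jinno}. Estimating spectra in position space is also an established method for large-scale structure, see e.g.\,\cite{Philcox}.

Let $f(r)$ be the fraction of the sphere of radius $r$ that obeys \eqref{caps}. Our estimator is
\begin{equation}
\label{estimator}
\widehat P_X(k)=\int_{\C}\frac{d^3\br}{f(r)}\,\tr\big[K(k,\br)\widehat W(\br)\big]
=4\pi\int_0^Rdr\;r^2\sum_{s=0}^2\kappa_s(kr)\,\widehat w_s(r)\,,
\end{equation}
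where $\widehat w_s(r)$ is the mean of $\tr[\Lambda_s(\bee)\widehat W(r\bee)]$ over the clean directions. The precise form of statement (A) is the following.

\medskip\noindent
\emph{If the box obeys \eqref{criterion}, then $\la\widehat P_X(k)\ra=P_X(k)$ for every causal field of range $R$ and every $k\geq0$.}
\medskip

Indeed, $f(r)>0$ wherever $\sum_ic_i^2>1$. This sum is a nonconstant rational function of $r$, so under \eqref{criterion} $f$ vanishes at no more than finitely many radii. The operator norm of $K$ is at most one, so $|\tr[K\widehat W]|\leq V^{-1}\int_{\rm box}|X|^2$. Also $\int_\C d^3\br/f=4\pi R^3/3$. We may therefore take the ensemble average inside the integral, and by \eqref{equal} this replaces $\widehat W$ by $W$. Both $K$ and $W$ are covariant under rotations, so $\tr[KW]$ does not depend on the direction of $\br$. Its mean over the clean directions is then its mean over the whole sphere, and we recover \eqref{kernel}.

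In practice one stops the run at $\tau_f$ and computes \eqref{measured} for $u$ and $u'$ by fast Fourier transforms, without the TT projection. One then bins the sites obeying \eqref{caps} in radius. At the radiation stage, the six resulting radial functions give $\widehat E=\widehat P_{u'}+k^2\widehat P_u$, and hence the spectrum \eqref{true}, at any $k$.

Two quantities that are usually fitted or extrapolated can now be measured. Since $\kappa_s(0)=2/5$ for all $s$, the coefficient of the $k^3$ tail is fixed by
\begin{equation}
\label{tail}
E(0)=\frac25\int_\C\frac{d^3\br}{f(r)}\;\big\la u_{ij}'(\bx+\br)\,u_{ij}'(\bx)\big\ra_{\rm box}\,.
\end{equation}
The local slope is $3+k\,\partial_kE/E$. The operator norm of $\partial_kK$ is at most $R$, so the argument above also shows that $\partial_k\widehat E$ is unbiased. One averages $\widehat E$ and $\partial_k\widehat E$ over seeds and then takes their ratio. It converges to the true value, wherever $E>0$, as the number of seeds grows.

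The remaining error is statistical, and the scatter between seeds measures it. A single run need not give a positive $\widehat P_X$. However, the passage to continuous momenta is stable. Suppose $f_{\min}=\inf_{r<R}f(r)>0$, and let $\|\cdot\|$ be the Frobenius norm. Then in every run
\begin{equation}
\label{stability}
\int\frac{d^3\bk}{(2\pi)^3}\,\big|\widehat P_X(k)-P_X(k)\big|^2
\leq\frac{2}{f_{\min}}\;\frac1V\sum_\bq\big\|\widehat S(\bq)-\la\widehat S(\bq)\ra\big\|^2 .
\end{equation}

To see this, put $\delta w_s=\widehat w_s-\la\widehat w_s\ra$, and let $B(\br)=\sum_s\delta w_s(r)\Lambda_s(\bee)/\nu_s$ for $r<R$, with $B=0$ outside. As $B$ is covariant, $\widehat P_X-P_X=\tr[\Lambda_2(\hat\bk)\tilde B(\bk)]$, whose square is at most $2\|\tilde B\|^2$. By Parseval's identity the left side of \eqref{stability} is at most
\[
2\int d^3\br\,\|B\|^2=2\int_{r<R}d^3\br\,\sum_s\frac{\delta w_s^2}{\nu_s}
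\leq2\int_\C\frac{d^3\br}{f(r)}\,\|\widehat W-W_L\|^2 .
\]
The last step uses the Cauchy--Schwarz inequality for the angular mean, and the orthonormality of the matrices $\Lambda_s/\sqrt{\nu_s}$. Parseval's identity in the box now gives \eqref{stability}.

The factor 2 in \eqref{stability} counts polarizations, so the cost of discarding directions in this bound is $1/f_{\min}$. In a cube with $\sqrt2R\leq L\leq2R$ the six excluded caps are disjoint. Each covers a fraction $(1-c)/2$ of the sphere when $c<1$, so
\[
f(r)=\min\{1,\;3c(r)-2\}\,,\qquad f_{\min}=\frac{3L}{2R}-2\,.
\]
As an example take $L=\pi\tau_f$, the ratio of box size to maximal time mostly used for network evolution at the radiation stage in Ref.\,\cite{DGRV}. It violates the condition of Ref.\,\cite{PST} but satisfies \eqref{cube}. Nothing is discarded for $r\leq(\pi-2)\tau_f$, and $f_{\min}=3\pi/4-2\approx0.36$.

\medskip
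{\bf 5.} One might hope to use a smaller box, or to reduce the weights, by extracting something from the discarded separations. We now show that this is impossible without further knowledge of the source.

Call a pair of functions $(F,F_L)$ \emph{realizable} if there are two causal fields $X_\pm$ with
\[
W^+-W^-=F\,,\qquad W_L^+-W_L^-=F_L\,.
\]
We require the fields to have zero mean, two continuous derivatives, and range strictly below $R$. The same definition applies to scalar fields. Below, $F=\sum_sb_s(r)\Lambda_s(\bee)$ with smooth $b_s$ compactly supported in $0<r<R$. The symbols $\chi,\chi_1,\dots$ denote smooth radial functions compactly supported in the ball $r<R$. The main step is the following.

\medskip\noindent
\emph{For all such $F$ and $\chi$, the pair $(F,F_\chi)$ is realizable, where}
\begin{equation}
\label{hidden}
F_\chi(\br)=\sum_\bn F(\br_\bn)\prod_{\bmm\neq\bn}\big(1-\chi(\br_\bmm)\big)\,.
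\end{equation}
In words, a correlation of infinite space can be hidden from the box wherever a second image is within range. The proof has three steps.

\emph{Step 1: sums and products.} Realizable pairs form a real vector space. One adds independent fields, rescales them, or exchanges $X_+$ and $X_-$. Next, let scalar fields $Y_\pm$ realize one pair and fields $Z_\pm$ another, all four being independent. Then
\[
X_+=Y_+Z_++Y_-Z_-\,,\qquad X_-=Y_+Z_-+Y_-Z_+
\]
realize the pointwise product of the two pairs. None of these operations increases the range.

\emph{Step 2: sums of images.} We show that $(F,\sum_\bn F(\br_\bn))$ is realizable, and likewise with $\chi$ in place of $F$. Let $F$ vanish for $r>R_0$, and choose $\varepsilon>0$ with $R_0+2\varepsilon<R$. Take Poisson points $\bz$ of unit density. Attach to each a vector $\bd$, uniform in the ball $|\bd|\leq R_0$ of volume $V_0$, and an independent standard Gaussian tensor $\zeta$ (a number in the scalar case). Put
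\[
X_\pm(\bx)=\sum_{\rm points}\Big[\alpha\big(\bx-\bz-\tfrac12\bd\big)
\pm\beta\big(\bx-\bz+\tfrac12\bd\big)\,Q(\bd)\Big]\,\zeta\,.
\]
Here $\alpha,\beta$ are radial $C^2$ functions vanishing beyond radius $\varepsilon$, and $Q=\Delta^jF$ for some $j\geq0$. The matrix $Q$ is even, symmetric and covariant. The fields $X_\pm$ are causal with range $R_0+2\varepsilon$.

Different points are uncorrelated because $\la\zeta\ra=0$. Integrating the cross terms over $\bz$ gives
\[
W^+-W^-=\frac2{V_0}\int d^3\bd\;\big[(\alpha*\beta)(\br-\bd)+(\alpha*\beta)(\br+\bd)\big]\,Q(\bd)
=\frac4{V_0}\,\alpha*\beta*Q\,.
\]
In the box each point comes with its periodic copies, which carry the same marks. The correlator then contains two sums over copies. One of them extends the $\bz$ integral from the cell to all space, and the other gives the sum of images. So the claim holds for every function of the form $\alpha*\beta*Q$.

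It remains to write $F$ as a sum of such functions. Let $\psi=-\theta(r)\,r^3/(96\pi)$, where $\theta$ is smooth, equals one near the origin and vanishes beyond $\varepsilon$. Then $\psi$ is $C^2$. Since $\Delta^3r^3=-96\pi\,\delta(\br)$, we have $\delta=\Delta^3\psi+\omega$, with $\omega$ smooth, radial and vanishing beyond $\varepsilon$. Therefore
\[
F=\delta*\delta*F=\psi*\psi*\Delta^6F+2\,\psi*\omega*\Delta^3F+\omega*\omega*F\,,
\]
as required.

\emph{Step 3: sums over distinct images.} Define
\[
D_j(F;\chi_1,\dots,\chi_j)=\sum_{\bn_0,\dots,\bn_j\ \text{distinct}}
F(\br_{\bn_0})\,\chi_1(\br_{\bn_1})\cdots\chi_j(\br_{\bn_j})\,.
\]
Summing freely over $\bn_j$ and subtracting the coincidences gives
\begin{align*}
D_j(F;\chi_1,\dots,\chi_j)={}&D_{j-1}(F;\chi_1,\dots,\chi_{j-1})\sum_\bn\chi_j(\br_\bn)
-D_{j-1}(F\chi_j;\chi_1,\dots,\chi_{j-1})\\
&-\sum_{i=1}^{j-1}D_{j-1}(F;\chi_1,\dots,\chi_i\chi_j,\dots,\chi_{j-1})\,.
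\end{align*}
By Step 2 the pair $(F,D_0)$ is realizable. By Step 1 and this identity, $(0,D_1)$ is realizable, its first entry being $F\chi_1-F\chi_1=0$. By induction, so is $(0,D_j)$ for every $j\geq1$. Expanding the product in \eqref{hidden}, we obtain
\[
F_\chi=\sum_{j\geq0}\frac{(-1)^j}{j!}\,D_j(F;\chi,\dots,\chi)\,.
\]
This sum is finite, because $L_i\geq R$ allows at most eight images with $|\br_\bn|<R$. Hence $(F,F_\chi)$ is realizable, and the proof is complete.

These fields are produced by causal sources. Given $X_\pm$ of range $R'<R$, put $u=g(\tau)X_\pm(\bx)$ for $\tau\leq\tau_f$. Choose $g$ smooth, with $g(\tau_f)=0$ and $g'(\tau_f)=1$, vanishing both near $\tau_i$ and for $\tau<\tau_f-(R-R')/2$. Let eq.\,\eqref{wave} define the source up to $\tau_f$, and set the source to zero afterwards. Whenever it is nonzero, it has range $R'\leq2(\tau-\tau_i)+\ell$, so it is causal. Its spectrum is $E=P_{X_\pm}$ at the radiation stage, and a positive multiple of this for other histories. We can now prove the precise form of statement (B).

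\medskip\noindent
\emph{Suppose \eqref{criterion} fails, and fix any momentum $k$. There are two causal sources whose true spectra differ at $k$, although in the box all two-point functions of the source and of $u$ coincide at all pairs of times.}
\medskip

Indeed, some sphere of radius below $R$ now has no clean point. By compactness there is $R_1<R$ such that $\min_{\bn\neq0}|\br_\bn|\leq R_1$ throughout a thin shell around that sphere. Take $F=b(r)\,\mathbf 1$ with $b$ supported in the shell, and take $\chi=1$ for $r\leq R_1$. Every term of \eqref{hidden} then has a vanishing factor, so $W_L^+=W_L^-$. The source and $u$ are linear in $X_\pm$ at all times, before and after $\tau_f$, so their two-point functions in the box coincide too. In infinite space, however,
\[
P_{X_+}(k)-P_{X_-}(k)=8\pi\int dr\;r^2\,b(r)\,j_0(kr)\,.
\]
This is nonzero if $b\geq0$ is a nonzero bump on an interval where $j_0(kr)$ has a fixed sign.

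Cubes with $L<R$ are covered by applying the result to fields of the smaller range $L$. Thus \eqref{cube} is sharp. Higher correlators give no general remedy either. Replace each $X_\pm$ by a sum of $J$ independent copies divided by $\sqrt J$. The spectra do not change. Yet by the central limit theorem, any finite set of values of the source and of $u$ in the box tends to the same Gaussian distribution in both cases as $J\to\infty$.

We turn to statement (C). Perfect time averaging of the modes of a cubic box gives \eqref{invariant}, with each $P_X$ replaced by
\[
P_L(\bq)=\int_{\rm box}d^3\br\;\e^{-i\bq\br}\,\tr\big[\Lambda_2(\hat\bq)W_L(\br)\big]\,,\qquad
\bq=\frac{2\pi}{L}\,\bn\neq0\,.
\]
For $L\geq2R$ the whole ball $r<R$ is clean. On the rest of the cell all images are at distance at least $R$, so $W_L=0$ there. Hence $P_L(\bq)=P_X(q)$.

For $R\leq L<2R$, take a bump $b\geq0$ supported in $|r-L/2|<\varepsilon$ and positive at $r=L/2$. By Step 3 there are two fields with $W^+=W^-$ and
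\[
W_L^+-W_L^-=\mathbf 1\sum_{\bmm\neq\bmm'}b(\br_\bmm)\,b(\br_{\bmm'})\,.
\]
For small $\varepsilon$, a nonzero term requires two neighboring images, each of length less than $L/2+\varepsilon$. Their midpoint is then within $\sqrt{L\varepsilon+\varepsilon^2}$ of the origin. So as $\varepsilon\to0$ the sum concentrates at the three inequivalent face centers of the cube, with equal integrals $I>0$. It follows that
\[
P_L^+(\bq)-P_L^-(\bq)=2I\,\big[(-1)^{n_1}+(-1)^{n_2}+(-1)^{n_3}+o(1)\big]\,.
\]
The sum of three signs is odd, so this is nonzero for small $\varepsilon$. The true spectra are equal, so at least one of the two lattice values is biased. The case $L<R$ again reduces to fields of range $L$. This proves (C).

The same construction shows that the weights in \eqref{estimator} are the best possible in the mean-square norm. A translation-invariant quadratic estimator has the form $\int_{\rm box}d^3\br\,\tr[M(\br)\widehat W(\br)]$. Ours has $M_*=K/f$ on $\C$ and $M_*=0$ elsewhere. By Parseval's identity, $\int\|M\|^2$ is proportional to the sum of the squared weights given to the lattice modes.

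\medskip\noindent
\emph{Let $f_{\min}>0$ and fix $k$. Among all square-integrable $M$ that give $P_X(k)$ without bias for every causal field of range $R$, the weight $M_*$ has the smallest $\int\|M\|^2$.}
\medskip

To prove this, apply both estimators to the fields that realize \eqref{hidden}. Both are unbiased, so $\int_{\rm box}\tr[(M-M_*)F_\chi]=0$. Let $\chi$ tend to the indicator of $r<R$, with $0\leq\chi\leq1$. On the cell, $F_\chi$ tends boundedly to $F$ on $\C$ and to zero elsewhere. Hence $\int_\C\tr[(M-M_*)F]=0$ for all our $F$. These $F$ approximate $M_*=\sum_s\kappa_s\Lambda_s/f$ in mean square on $\C$. So $M-M_*$ is orthogonal to $M_*$, and
\[
\int\|M\|^2=\int\|M_*\|^2+\int\|M-M_*\|^2\,.
\]

\medskip
{\bf 6.} In summary, the IR side of the GW spectrum can be measured as a continuous function, from $k=0$ through the maximum, using the fields at the end of production. The estimator \eqref{estimator} has no time oscillations and no finite-volume bias. It needs neither the extended run nor the power-law fit of Ref.\,\cite{DG}. It works in a cube of side $\sqrt6\,\tau_f$, and no smaller cube works for all causal sources. Mode-by-mode averaging has the same guarantee only for side $4\tau_f$, and only at the lattice momenta. At fixed resolution that takes $(8/3)^{3/2}\approx4.35$ times more sites.

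These statements concern the continuum equations in a periodic box, with a prescribed scale factor and initial data of finite range. Errors from the lattice spacing, and from any production after $\tau_f$, must be controlled separately. The positive result applies to rigid, biased and melting DWs. The counterexamples of part 5 are general causal sources, and we do not claim that they arise from a double-well potential. We have performed no simulations, so the number of seeds needed in a given DW model, and the size of the finite-volume bias in published spectra, remain to be measured.

\end{document}
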